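# A short proof of the endpoint theorem for higher order Marcinkiewicz multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakas, Ciccone, Parissis and Vitturi proved that $R_2$ multipliers of lacunary order $\tau$ satisfy a weak type $L\log^{\tau/2}L$ inequality, and that the exponent is sharp. We give a short, self-contained proof of both statements. The main step splits the symbol, at each scale, into a Lipschitz function and a remainder that factors through one scale-independent $L^2$ multiplier.

## 1. The theorem and its history

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$ and $T_mf=(m\hat f)^\vee$. Frequency intervals are open, and null sets are ignored.

Let $\Lambda_1=\{\pm(2^k,2^{k+1}):k\in\mathbb Z\}$. To obtain $\Lambda_{\tau+1}$, replace each $L=(\xi_0,\xi_1)\in\Lambda_\tau$ by its left and right *children*
$$\xi_0+(2^k,2^{k+1}),\qquad \xi_1-(2^k,2^{k+1}),\qquad 2^k\le |L|/4 .$$
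The intervals of $\Lambda_\tau$ are disjoint, and their union $\Omega$ has countable complement.

An *atom* on $L$ is a function $\sum_I c_I\mathbf 1_I$, where the $I$ are disjoint subintervals of $L$ and $\sum|c_I|^2\le1$. Let $\|m\|_{R_2(L)}$ be the infimum of $\sum|\lambda_j|$ over all representations $m|_L=\sum\lambda_jm_j$ by atoms. Put
$$\|m\|_{R_{2,\tau}}=\sup_{L\in\Lambda_\tau}\|m\|_{R_2(L)},\qquad \Phi_r(t)=t\log^r(e+t).$$
In [BCPV] the atomic norm is applied to $m$ times a smooth cutoff that equals $1$ on $L$ and is supported in $\frac54L$. Restricting atoms to $L$ shows that our norm is at most theirs.

**Theorem** ([BCPV]). *Let $\tau\ge1$ be an integer.*

**(a)** *If $\|m\|_{R_{2,\tau}}\le A$, then*
$$|\{|T_mf|>\alpha\}|\le C(\tau,A)\int_{\mathbb R}\Phi_{\tau/2}(|f|/\alpha),\qquad\alpha>0. \tag{1}$$

**(b)** *There is an $m\in R_{2,\tau}$ for which (1) fails, with any constant, whenever $\tau/2$ is replaced by a smaller exponent.*

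It suffices to prove (1) for $f\in L^2$. Indeed, if the right side is finite, then $f_k=f\mathbf 1_{\{|f|\le k\}}\in L^2$. Applying (1) to differences shows that $T_mf_k$ converges in measure. The limit defines $T_mf$ and satisfies (1).

### Earlier proofs

The class $R_2$ is due to Coifman, Rubio de Francia and Semmes [CRS]. Tao and Wright [TW] proved the local form of (1) for $\tau=1$. They combined an implicit square function characterization of $L\log^{1/2}L$ with a vector-valued weak type estimate.

The full theorem is the main result of [BCPV]. That proof has four stages:

1. Dualize the Chang–Wilson–Wolff inequality to extend the square function characterization.
2. Derive generalized Zygmund–Bonami inequalities by several inductions.
3. Build a Calderón–Zygmund decomposition with cancellation at lacunary frequencies.
4. Split the operator on the cancellative part into five terms and estimate each.

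There are two later approaches. The paper [BCDFPV] proves sparse bounds for Marcinkiewicz and related multipliers with general singular sets. It uses a projection lemma based on Gabor expansions and takes a multiscale Zygmund inequality as input. Bakas and Parissis [BP, §3.2] rederive (1) for $\tau=1$ from the weak type estimate of [TW] and the square function characterization.

### What is new

The contribution is the proof, and in particular the splitting in Lemma 3. It treats the jumps of $m$ and the accumulation points of $\Lambda_\tau$ together, with no cases according to interval lengths. As a result, the bad functions need no cancellation and produce only two terms. Both terms are estimated using one commutator identity.

We use no square function theorem, martingale inequality, Orlicz duality, time-frequency expansion or singular integral theorem. The outside tools for (a) are the inequalities of Hölder, Young and Hausdorff–Young, Plancherel's theorem, and the weak $(1,1)$ bound for the uncentred Hardy–Littlewood maximal operator $M$.

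Several ingredients are borrowed.

- For $\tau=1$, Lemma 1 is a known Besov embedding; compare [ST], where such bounds come from Chang–Wilson–Wolff. We use instead a classical semigroup computation in the style of [S].
- Lemma 2 is an inequality of Zygmund–Bonami type [B]. Its last step is Yano's extrapolation [Y].
- Treating in $L^2$ the frequencies within $1/|J|$ of the singularities is an idea found in [TW], [NOT] and [BCPV]. Condition (3) below is a weighted form of the bounded overlap reduction in [TW].
- Dispensing with cancellation, and summing localized $L^2$ functions by duality and Kolmogorov's inequality, follows [DM], [BK] and [HM].

From now on $\Phi=\Phi_{\tau/2}$. Constants implied by $\lesssim$ depend only on $\tau$.

## 2. An inequality of Zygmund type

**Lemma 1.** *Let $2\le p<\infty$. Let $F=\sum_{L\in\Lambda_\tau}F_L$ be a finite sum of $L^2$ functions with $\hat F_L=0$ off $L$. Then, for an absolute constant $C$,*
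$$\|F\|_p^2\le (Cp)^\tau\sum_L\|F_L\|_p^2 .$$

*Proof.* First let $\tau=1$ and $F\ne0$, and put $U=e^{t\partial_x^2}F$. The function $\hat F$ has compact support away from $0$. Hence $U$ and all its derivatives lie in $L^2\cap L^\infty$, and $\|U\|_p\to0$ as $t\to\infty$. Integration by parts and Hölder's inequality give
$$\begin{aligned}-\frac d{dt}\|U\|_p^p&=-p\operatorname{Re}\int|U|^{p-2}\,\overline U\,U_{xx}\\&\le p(p-1)\int|U|^{p-2}|U_x|^2\le p(p-1)\|U\|_p^{p-2}\|U_x\|_p^2 .\end{aligned}$$
Thus $-\frac d{dt}\|U\|_p^2\le2p\|U_x\|_p^2$, and so $\|F\|_p^2\le2p\int_0^\infty\|U_x\|_p^2\,dt$.

Next, uniformly in $p$,
$$\|\partial_xe^{t\partial_x^2}F_L\|_p\lesssim|L|e^{-t|L|^2}\|F_L\|_p .$$
To check this, rescale to $|L|=1$. Fix $\theta\in C_c^\infty$ equal to $1$ for $1\le|\xi|\le2$ and to $0$ for $|\xi|\le\frac12$. The symbol $\xi e^{-4\pi^2t\xi^2}\theta(\xi)$ and its first two derivatives are $O(e^{-t})$. Its kernel is therefore $O(e^{-t}(1+x^2)^{-1})$, and Young's inequality applies.

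Summing over $L$, squaring and integrating in $t$, we get
$$\|F\|_p^2\lesssim p\sum_{L,L'}\frac{|L||L'|}{|L|^2+|L'|^2}\|F_L\|_p\|F_{L'}\|_p\le 6p\sum_L\|F_L\|_p^2 ,$$
because this symmetric matrix has row sums at most $2\sum_{k\in\mathbb Z}2^{-|k|}=6$.

Finally, the left children of an interval form a translate of a subfamily of $\Lambda_1$, and so do the right children. Modulation preserves $L^p$ norms. Applying the case $\tau=1$ to these two families shows that each further generation costs one more factor $Cp$. ∎

For $\ell>0$ and a scalar or vector-valued function $w$, put
$$[w]_\ell^2=\|w\|_\infty^2+\ell\sup_{L\in\Lambda_\tau}\int_L|w|^2 .$$

**Lemma 2.** *If $\int\Phi(|f|)\le2\ell$, then $\|w\hat f\|_2\lesssim[w]_\ell\,\ell^{1/2}$.*

*Proof.* We may assume that $w\ge0$ is scalar and $[w]_\ell=1$. Let $2\le p<\infty$ and $1/q=1/2-1/p$. Then $\|w\|_{L^q(L)}\le\ell^{-1/q}$ for every $L$.

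Let $h\in L^2$ be supported on finitely many of the intervals $L$. By Lemma 1, Hausdorff–Young and Hölder,
$$\|(wh)^\vee\|_p^2\lesssim p^\tau\sum_L\|wh\|_{L^{p'}(L)}^2\le p^\tau\ell^{-2/q}\|h\|_2^2 .$$
Such $h$ are dense in $L^2$. By duality, for $\varphi\in L^{p'}$,
$$\|w\hat\varphi\|_2\lesssim p^{\tau/2}\ell^{1/2}\Big(\frac1\ell\int|\varphi|^{p'}\Big)^{1/p'}. \tag{2}$$

For $n\ge1$ let $f_n$ be the restriction of $f$ to $\{n\le\log(e+|f|)<n+1\}$, and let $t_n=\ell^{-1}\int|f_n|$. The hypothesis gives $\sum n^{\tau/2}t_n\le2$.

Apply (2) to $f_n$ with $p=n+1$, noting that $|f_n|^{p'}=|f_n|^{1+1/n}\le e^2|f_n|$. We also have $t^{n/(n+1)}\le et+e^{-n}$ for all $t\ge0$, as one sees by comparing $t$ with $e^{-n-1}$. Hence
$$\|w\hat f\|_2\le\sum_n\|w\hat f_n\|_2\lesssim\ell^{1/2}\sum_n n^{\tau/2}(t_n+e^{-n})\lesssim\ell^{1/2}.\qquad∎$$

## 3. Splitting the symbol

Consider a finite sum $m=\sum_{i=1}^na_ib_i\mathbf 1_{I_i}$, where each $I_i$ is a subinterval of some $L_i\in\Lambda_\tau$ and
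$$\sum_{i:\,L_i=L}|a_i|^2\le1\quad(L\in\Lambda_\tau),\qquad\qquad\sum_i|b_i|^2\mathbf 1_{I_i}\le1 . \tag{3}$$
By Cauchy–Schwarz, $|m|\le1$. Below, $|\cdot|$ is the Euclidean norm and $u\cdot v=\sum u_iv_i$.

**Lemma 3.** *There is a function $u:\mathbb R\to\mathbb C^{n+1}$, with $|u|\le\sqrt2$, that has the following property. For every $\ell>0$ there are bounded Lipschitz functions $s_\ell:\mathbb R\to\mathbb C$ and $v_\ell:\mathbb R\to\mathbb C^{n+1}$ such that*
$$m=s_\ell+u\cdot v_\ell,\qquad [v_\ell]_\ell+[v_\ell'/\ell]_\ell+[s_\ell'/\ell]_\ell\lesssim1 . \tag{4}$$

The point is that $u$ does not depend on $\ell$.

*Proof.* For an open set $A$ let $\chi_A(\xi)=\min\{1,\ \ell\operatorname{dist}(\xi,\mathbb R\setminus A)\}$. Put
$$\psi_i(\xi)=\max\{0,\ \chi_{L_i}(\xi)-\ell\operatorname{dist}(\xi,\partial I_i)\}.$$
On $I_i$ we have $\chi_{I_i}\le\chi_{L_i}=\chi_\Omega$, and so $\psi_i=\chi_\Omega-\chi_{I_i}$ there. Off $I_i$ we have $\chi_{I_i}=0$. Therefore
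$$\mathbf 1_{I_i}=\chi_{I_i}+\mathbf 1_{I_i}(1-\chi_\Omega)+\mathbf 1_{I_i}\psi_i .$$
Multiplying by $a_ib_i$ and summing gives $m=s_\ell+u\cdot v_\ell$, where
$$s_\ell=\sum_ia_ib_i\chi_{I_i},\qquad u=(m,\ b_1\mathbf 1_{I_1},\dots,b_n\mathbf 1_{I_n}),\qquad v_\ell=(1-\chi_\Omega,\ a_1\psi_1,\dots,a_n\psi_n).$$
By (3), $|u|^2\le2$. Since $\chi_{I_i}'=0$ a.e. off $I_i$, Cauchy–Schwarz and (3) also give
$$|s_\ell'|^2\le\sum_i|a_i|^2|\chi_{I_i}'|^2 .$$

Let $\partial_\ell I$ be the set of points within $1/\ell$ of an endpoint of $I$. Its measure is at most $4/\ell$. The functions $\chi_A$ and $\psi_i$ take values in $[0,1]$ and have Lipschitz constants at most $\ell$ and $2\ell$ respectively. The functions $\psi_i$, $\psi_i'$ and $\chi_{I_i}'$ vanish a.e. off $L_i\cap\partial_\ell I_i$, and $1-\chi_\Omega$ vanishes on $L\setminus\partial_\ell L$. So, a.e. on each $L\in\Lambda_\tau$,
$$|v_\ell|^2+|v_\ell'/\ell|^2+|s_\ell'/\ell|^2\le2\cdot\mathbf 1_{\partial_\ell L}+6\sum_{i:\,L_i=L}|a_i|^2\mathbf 1_{\partial_\ell I_i}.$$
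By (3), the right side is at most $8$ and has integral at most $32/\ell$. ∎

## 4. Proof of (a)

We shall twice use the fact that if $F_k\to F$ in $L^2$, then
$$|\{|F|>\alpha\}|\le\sup_k|\{|F_k|>\alpha\}| . \tag{5}$$
This is Fatou's lemma along an a.e. convergent subsequence.

**Reduction.** By homogeneity and the doubling property of $\Phi$, we may assume that $\|m\|_{R_{2,\tau}}<1$ and $\alpha=1$. On each $L$ write $m$ as a combination of atoms,
$$m=\sum_j\lambda_j\sum_Ic_{j,I}\mathbf 1_I,\qquad\lambda_j\ge0,\quad\sum_j\lambda_j\le1 .$$
Enumerate the triples $(L,j,I)$ by $i$, and set $a_i=\lambda_j^{1/2}c_{j,I}$ and $b_i=\lambda_j^{1/2}$. Then (3) holds. The partial sums of $\sum a_ib_i\mathbf 1_{I_i}$ are bounded by $1$ and converge a.e. to $m$. By Plancherel and (5), we may assume that the sum is finite.

From here on we use only $|m|\le1$ and the conclusion of Lemma 3.

**Decomposition.** Let $f\in L^2$ with $\int\Phi(|f|)<\infty$. Let $J$ run over the maximal dyadic intervals with $\int_J\Phi(|f|)>|J|$, and let $E$ be their union. Put $f_J=f\mathbf 1_J$ and $g=f\mathbf 1_{\mathbb R\setminus E}$. Then $|g|\le1$ a.e., and
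$$\int\Phi(|f_J|)\le2|J|,\qquad|E|\le\int\Phi(|f|),\qquad\|g\|_2^2\le\int\Phi(|f|).$$
The series $f=g+\sum f_J$ converges in $L^2$. By (5), it suffices to estimate $T_m(g+\sum f_J)$ uniformly over finite sums.

Put $S_J=T_{s_{|J|}}f_J$ and $G_J=T_{v_{|J|}}f_J$. For vector-valued $G$ write $T_uG=(u\cdot\hat G)^\vee$. Since $u$ is the same at all scales, (4) gives
$$T_m\Big(g+\sum_Jf_J\Big)=T_mg+T_u\Big(\sum_JG_J\Big)+\sum_JS_J .$$
We claim that
$$\int_{\mathbb R\setminus2J}|S_J|\lesssim|J|,\qquad\qquad\Big\|\sum_JG_J\Big\|_2^2\lesssim|E| . \tag{6}$$
These two bounds imply (1). Indeed, the set $\bigcup2J$ has measure at most $2|E|$. Outside it, apply Chebyshev's inequality in $L^1$ to $\sum S_J$. To the other two terms apply Chebyshev's inequality in $L^2$, where $T_m$ and $T_u$ have norm at most $\sqrt2$.

**A commutator identity.** Fix $J$, with centre $c$ and length $\ell$. Write $s=s_\ell$, $v=v_\ell$ and $y=(x-c)/\ell$. Let $w$ be bounded and Lipschitz, and let $\varphi\in L^2$ have compact support. The product rule for $(w\hat\varphi)'$ says that
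$$y\,T_w\varphi=T_w(y\varphi)+\frac i{2\pi}T_{w'/\ell}\,\varphi . \tag{7}$$
Since $|2y|\le1$ on $J$, Lemma 2 applies to $(2y)^kf_J$ for every $k\ge0$. Together with (4), it gives
$$\|T_w(y^kf_J)\|_2\lesssim2^{-k}\ell^{1/2}\qquad\text{for }w\in\{v,\ v'/\ell,\ s'/\ell\}. \tag{8}$$

**The first bound in (6).** Iterating (7) $K\ge1$ times gives
$$S_J=y^{-K}T_s(y^Kf_J)+\frac i{2\pi}\sum_{k=0}^{K-1}y^{-k-1}T_{s'/\ell}(y^kf_J).$$
Outside $2J$ we have $|y|\ge1$, and $\int_{|y|\ge1}y^{-2}dx=2\ell$. By Cauchy–Schwarz and (8),
$$\int_{\mathbb R\setminus2J}|S_J|\lesssim\ell^{1/2}\,2^{-K}\|s\|_\infty\|f_J\|_2+\ell\sum_{k\ge0}2^{-k}.$$
Now let $K\to\infty$.

**The second bound in (6).** By (7) with $w=v$, and by (8),
$$\int(1+y^2)|G_J|^2dx\lesssim\ell .$$
Let $h\ge0$ with $\|h\|_2=1$. Since $(1+y^2)^{-1}\lesssim\sum_{k\ge0}4^{-k}\mathbf 1_{2^kJ}$, Cauchy–Schwarz gives
$$\int|G_J|\,h\lesssim\ell^{1/2}\Big(\int\frac{h^2\,dx}{1+y^2}\Big)^{1/2}\lesssim\ell\,\inf_J\sqrt{M(h^2)}\le\int_J\sqrt{M(h^2)} .$$
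Sum over the disjoint intervals $J$ and use the weak $(1,1)$ bound for $M$:
$$\int\Big|\sum_JG_J\Big|\,h\lesssim\int_E\sqrt{M(h^2)}\lesssim\int_0^\infty\min\{|E|,t^{-2}\}\,dt=2|E|^{1/2}.$$
Taking the supremum over $h$ completes the proof of (6), and of (a). ∎

## 5. Proof of (b)

It suffices to consider exponents $0\le r<\tau/2$. For $N\ge2\tau$ let
$$\mathcal A_N=\{L\in\Lambda_\tau:\ L\subset(1,2^N),\ |L|\ge1\},\qquad n=\#\mathcal A_N .$$
Every decreasing $\tau$-tuple $(k_j)$ of even integers in $[0,N)$ gives a nested chain of intervals $L_j\in\Lambda_j$ in $(1,2^N)$ with $|L_j|=2^{k_j}$. Different tuples give different $L_\tau$. Hence $n\gtrsim N^\tau$.

Choose signs $\varepsilon_L$ and a point $x\in(0,1)$ uniformly and independently. Put
$$Z=\Big|\pi x\sum_{L\in\mathcal A_N}\varepsilon_L(\mathbf 1_L)^\vee(x)\Big|^2 .$$
We have $|\pi x(\mathbf 1_L)^\vee(x)|=|\sin(\pi|L|x)|$, and each $|L|$ is an integer. Expanding the powers gives $\mathbb EZ=n/2$ and $\mathbb EZ^2\le3n^2$. By Cauchy–Schwarz,
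$$n/4\le\mathbb E\big[Z\mathbf 1_{\{Z>n/4\}}\big]\le\big(3n^2\,\mathbb P(Z>n/4)\big)^{1/2}.$$
So $\mathbb P(Z>n/4)\ge1/48$. For some choice of signs, the symbol $m_N=\sum_{L\in\mathcal A_N}\varepsilon_L\mathbf 1_L$ therefore satisfies
$$|\{|m_N^\vee|>\alpha_N\}|\ge\frac1{48},\qquad\alpha_N=\frac{\sqrt n}{2\pi}\gtrsim N^{\tau/2}. \tag{9}$$

Fix a smooth function $\phi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define $f_N$ by $\hat f_N(\xi)=\phi(2^{-N}\xi)-\phi(2\xi)$. Then $T_{m_N}f_N=m_N^\vee$, while $\|f_N\|_1\lesssim1$ and $\|f_N\|_\infty\lesssim2^N$. Consequently
$$\int\Phi_r(|f_N|/\alpha_N)\lesssim N^{r-\tau/2}\longrightarrow0 . \tag{10}$$

To obtain a single symbol, choose powers of two $\rho_N$ for which the sets $\{\rho_N/2\le|\xi|\le2^{N+1}\rho_N\}$ are disjoint. Let $m=\sum_Nm_N(\cdot/\rho_N)$. Since $\Lambda_\tau$ is invariant under dyadic dilations, $m$ equals $0$, $1$ or $-1$ on each $L\in\Lambda_\tau$. Thus $\|m\|_{R_{2,\tau}}\le1$. Moreover,
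$$T_m[f_N(\rho_N\,\cdot)]=m_N^\vee(\rho_N\,\cdot).$$
The dilation divides the measure in (9) and the integral in (10) by the same factor $\rho_N$. Their ratio still tends to infinity, so (1) fails with $\Phi_r$.

This $m$ also has finite norm in the smooth cutoff convention of [BCPV]. Each $\frac54L$ meets only $L$ and its two neighbours, so the cut-off pieces of $m$ have uniformly bounded variation. It remains to recall from [CRS] that the supremum and the total variation together control the $R_2$ norm. By the Jordan decomposition, it is enough to check this for a monotone function with values in $[0,1)$. Its $k$th binary digit is the indicator of at most $2^k$ disjoint intervals, so its $R_2$ norm is at most $\sum_{k\ge1}2^{-k}2^{k/2}$. ∎

## 6. Related bounds from the same proof

The following estimates of [BCPV] need no further ideas.

**Marcinkiewicz multipliers.** By the last paragraph of Section 5, (1) holds for every bounded $m$ with uniformly bounded variation on the intervals of $\Lambda_\tau$.

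**The rough square function.** Sections 3 and 4 are unchanged if the $b_i$ take values in a Euclidean space. Take distinct intervals $I_i=L_i\in\Lambda_\tau$, with $a_i=1$ and orthonormal $b_i$. By monotone convergence, (1) holds for $\big(\sum_{L\in\Lambda_\tau}|T_{\mathbf 1_L}f|^2\big)^{1/2}$.

**Hörmander–Mihlin multipliers of order $\tau+1$.** Let $d=\operatorname{dist}(\cdot,\mathbb R\setminus\Omega)$. Suppose that $m\in C^1(\Omega)$, $|m|\le1$ and $|m'|\le1/d$. Take
$$u=m,\qquad v_\ell=1-\chi_\Omega,\qquad s_\ell=m\chi_\Omega .$$
Then $s_\ell$ is Lipschitz and $|s_\ell'/\ell|\le2\min\{1,(\ell d)^{-1}\}$, so (4) holds. Section 4 gives (1), using only one derivative of $m$.
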